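# Resonance-free splitting methods of every order for charged particles in strong magnetic fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hochbruck and Merk proved that Boris-type exponential integrators in a constant strong magnetic field have order two in the position and the parallel velocity, and order one in the perpendicular velocity, provided the step size is nonresonant. We construct an explicit, symmetric, symplectic method with four field evaluations per step that has order two in all components, with no condition relating the step size to the field strength. No choice of filters in their class achieves this, and neither does any splitting with fewer than four kicks. We then construct explicit, derivative-free, structure-preserving methods of every order with the same uniformity, and we treat time-dependent and inhomogeneous magnetic fields.

## 1. Introduction

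We consider

$$\dot q=v,\qquad \dot v=v\times B(t,q)+E(t,q),\qquad q,v\in\mathbb R^3,\quad 0\le t\le T. \tag{1}$$

The magnetic field has size $\omega$, which may be arbitrarily large. The step size is $\tau$, and $\theta=\tau\omega$. An error bound is *uniform* if its constant does not depend on $\omega$.

### 1.1 Previous results

For constant $B$, Hochbruck and Merk [9] study the methods

$$\begin{aligned}
q_{n+1}&=q_n+\tfrac\tau2(\Psi_-v_n+\Psi_+v_{n+1})+\tfrac{\tau^2}4(X_-E_n+X_+E_{n+1}),\\
v_{n+1}&=e^{\tau\mathbf B}v_n+\tfrac\tau2(\Gamma_-E_n+\Gamma_+E_{n+1}).
\end{aligned}\tag{2}$$

Here $\mathbf Bv=v\times B$, $E_n=E(q_n)$, and the filters $\Psi_\pm,X_\pm,\Gamma_\pm$ are functions of $\tau\mathbf B$. Their main result [9, Theorem 6.5] assumes $E\in C^2$, suitable filters, and that $\theta$ stays a fixed distance from $2\pi,4\pi,\dots$. It gives uniform errors $O(\tau^2)$ in $q$ and $v_\parallel$, and $O(\tau)$ in $v_\perp$. One choice of singular filters also reaches order two in $v_\perp$ away from resonances. For unrestricted $\theta$ they prove order one. They leave nonconstant fields to future work.

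The other closest results are the following.

* **Filtered methods.** Hairer, Lubich and Wang [8] and Hairer, Lubich and Shi [7] allow mildly inhomogeneous fields. They obtain order two in $q$ and $v_\parallel$ under nonresonance conditions and restrictions coupling $\tau$ to $\omega$.
* **Splitting.** Hu, Li and Wang [10] analyse the Strang version of the splitting used below, for $\theta=2\pi/N$ with $N$ a large integer. Their error in $q$ and $v_\parallel$ is $O(\tau^2)$ for constant fields, and $O(\omega\tau^2)$ under the maximal ordering $B=\omega\mathcal B(q/\omega)$.
* **Averaging.** Uniform accuracy of arbitrary order is known for periodically forced systems [3, 4], and [3] includes geometric variants. These methods rely on averaging changes of variables and on integrals over the fast period. For (1) with constant $|B|$, Chartier et al. [2] give three uniformly second-order methods. The volume-preserving one has error $O(N^{-2})$ at cost $O(N^2)$. They treat varying $|B|$ by a change of time.
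* **Planar motion.** Wang, Wang and Zhu [14] obtain every order $p$ with exponential integrators that use derivatives of the fields. With $\varepsilon=1/\omega$, their velocity error is $O(\min(\tau,\varepsilon)^p)$ for constant fields and $O(\tau\min(\tau,\varepsilon)^{p-1})$ under general maximal ordering. Their position errors are smaller by a factor $\varepsilon$.

### 1.2 Setting

For an integer $p\ge2$ we use the following hypothesis.

**(H$_p$)** $B=B_0+B_1(t,q)$, where $B_0\in\mathbb R^3$ is arbitrary and $\omega=|B_0|$. The derivatives of $E$ and $B_1$ of orders $0,\dots,p-1$ are bounded by $M$ and are $M$-Lipschitz on $\mathbb R\times\mathbb R^3$. Also $|v_0|\le M$.

Bounds in a fixed neighbourhood of the trajectory suffice: cut off the fields, and note that all stages below stay within $O(\tau)$ of the trajectory. Thus (H$_2$) covers the setting of [9], and (H$_p$) covers smooth fields under maximal ordering.

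Put $z=(t,q,v)$, $\mathbf Bv=v\times B_0$ and $G(s)=\int_0^se^{u\mathbf B}\,du$. The *drift* is the helical motion

$$A_s(t,q,v)=(t+s,\ q+G(s)v,\ e^{s\mathbf B}v).$$

The *kick* $K_s$ is the flow of $\dot v=E(t,q)+v\times B_1(t,q)$ with $(t,q)$ frozen. Both are explicit by Rodrigues' formula, and a kick costs one evaluation of the fields. Our methods are $z_{n+1}=S_\tau z_n$, where

$$S_\tau=A_{(1-c_m)\tau}\,K_{b_m\tau}\,A_{(c_m-c_{m-1})\tau}\cdots A_{(c_2-c_1)\tau}\,K_{b_1\tau}\,A_{c_1\tau}. \tag{3}$$

The real coefficients $b_j,c_j$ **depend on $\theta$ only**.

For fixed coefficients, (3) preserves volume in $(q,v)$, since every factor does. If $B_1=0$ and $E$ is a gradient, every factor is a Hamiltonian flow in the canonical variables $(q,\ v+\frac12B_0\times q)$, so (3) is symplectic. If $b_{m+1-j}=b_j$ and $c_{m+1-j}=1-c_j$, it is symmetric: $S_{-\tau}=S_\tau^{-1}$.

We measure errors in the norm

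$$\|z\|^2=t^2+|q|^2+|q\times B_0|^2+|v|^2 .$$

It controls all components and gains a factor $1/\omega$ in the perpendicular position. In Theorems 1, 3 and 4, the constants $C$ and $\tau_0>0$ depend only on $p,M,T$. The bounds hold for **all $\omega$**, all $0<\tau\le\tau_0$, and $n\tau\le T$.

### 1.3 New results

**Theorem 1 (four kicks suffice).** For every $\theta\ge0$ there are symmetric coefficients with $m=4$, $b_j>0$ and $0\le c_1\le\dots\le c_4\le1$, given by a root of one scalar equation, with the following property. If (H$_2$) holds and $B$ is constant, then

$$\|z_n-z(n\tau)\|\le C\tau^2 .$$

The same bound holds for every field satisfying (H$_2$) if step $n$ uses $\bar B=B(t_n,q_n)$, $B-\bar B$ and $\tau|\bar B|$ in place of $B_0$, $B_1$ and $\theta$.

**Theorem 2 (lower bounds).** Let $B=\omega e_3$, $\tau\omega=2\pi$ and $Lq=-(q_1,q_3,q_2)$, which is a gradient field.

(a) For any filters in (2), the maximal position error for $q_0=0$, $v_0=e_1$ is at least $C^{-1}\tau$ for small $\tau$, for at least one of the fields $E=0$ and $E=Lq$.

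(b) Consider (3) with $m\le3$, or in first-same-as-last form with $m=4$, $c_1=0$, $c_4=1$. For $E=Lq$, the Euclidean error in $(q,v)$, maximised over $|(q_0,v_0)|\le1$ and $n\tau\le T$, is at least $C^{-1}\tau$ for small $\tau$.

In this theorem $C$ depends on the method and on $T$.

**Theorem 3 (every order).** For every $p\ge2$ there are $m=m(p)$ and $\Lambda=\Lambda(p)$ with the following property. For every $\theta\ge0$ there are symmetric coefficients with $c_j\in[0,1]$ and $\sum|b_j|\le\Lambda$ such that, under (H$_p$),

$$\|z_n-z(n\tau)\|\le C\tau^p. \tag{4}$$

Suppose in addition that the problem is planar: the fields depend only on $(q_1,q_2)$, $B\parallel e_3$, and $E,v_0\perp e_3$. If $B_0=B(q_0)$ and $\omega\ge1$, then

$$\omega|q_n-q(n\tau)|+|v_n-v(n\tau)|\le C\min(\tau,1/\omega)^p. \tag{5}$$

Theorem 4, in Section 7, treats fields $B=\omega\mathcal B(t,q)$, whose gradient is also of size $\omega$.

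Theorem 1 removes the nonresonance condition, the loss of order in $v_\perp$, and the restriction to constant fields in [9]. Theorem 2 shows that this requires leaving the class (2), and that four kicks is optimal. Bound (5) improves the maximal-ordering bound of [14] when $\tau>1/\omega$, with the same regularity and without derivatives of the fields. To our knowledge, these are the first explicit symplectic or volume-preserving methods for (1) that use a fixed number of field evaluations per step and have a proved uniform order above one for unrestricted $\theta$.

We note three limitations. The value of $m(p)$ in our construction is very large, so Theorems 3 and 4 are constructive existence results rather than efficient algorithms. No geometric property is claimed for the variable-field version of Theorem 1. All results concern bounded time intervals.

Frequency-dependent quadrature nodes come from exponential fitting [11]. Matching iterated integrals is the idea behind cubature on Wiener space [12] and the stochastic splittings of [6]. Product formulas in the interaction picture are used in quantum simulation [1]. We combine these ideas with Fekete interpolation, which bounds the coefficients for all $\theta$ at once.

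## 2. Reduction to one step

Let $\Phi_s$ be the exact flow on $z=(t,q,v)$. Put $g=E+v\times B_1$ and $f=(0,0,g)$. We have

$$|G(s)|\le|s|,\qquad \mathbf BG(s)=e^{s\mathbf B}-I,\qquad\text{and hence}\qquad \|DA_s\|\le3+|s|. \tag{6}$$

**Stability.** Drifts preserve $|v|$, while $K_s$ and $\Phi_s$ change it by at most $M|s|$. So if $\sum|b_j|$ is bounded, all exact and numerical speeds on $[0,T]$, including those at intermediate stages, are uniformly bounded.

On sets of bounded speed, $f$ is uniformly Lipschitz for $\|\cdot\|$. The formula

$$\Phi_sz=A_sz+\int_0^sDA_{s-u}\,f(\Phi_uz)\,du,$$

together with (6) and Gronwall's lemma, shows that $\Phi_s$ is uniformly Lipschitz on such sets for $|s|\le T$. Telescoping the points $\Phi_{(n-k)\tau}z_k$ gives

$$\|z_n-\Phi_{n\tau}z_0\|\le C\sum_{k<n}\|z_{k+1}-\Phi_\tau z_k\|. \tag{7}$$

It therefore suffices to bound local errors.

**Interaction picture.** Define $F(s,y)=DA_s(y)^{-1}f(A_sy)$, that is,

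$$F(s,y)=\bigl(0,\ G(-s)\,g(A_sy),\ e^{-s\mathbf B}g(A_sy)\bigr). \tag{8}$$

By the chain rule, $A_{-h}\Phi_hz=y(1)$, where

$$y'(\sigma)=hF(h\sigma,y(\sigma)),\qquad y(0)=z. \tag{9}$$

Write $\exp(Y)$ for the time-one flow of a vector field $Y$. Since $A_{-s}K_uA_s=\exp(uF(s,\cdot))$, we also have

$$A_{-h}S_h=\exp\bigl(b_mhF(c_mh,\cdot)\bigr)\circ\dots\circ\exp\bigl(b_1hF(c_1h,\cdot)\bigr). \tag{10}$$

Finally, define the following spaces of functions of $\sigma$:

$$\mathcal T_\theta=\operatorname{span}\{1,\cos\theta\sigma,\sin\theta\sigma\},\qquad U_\theta=\mathcal T_\theta+\mathbb R\sigma .$$

If $|h|\omega=\theta$, the entries of $e^{\pm h\sigma\mathbf B}$ lie in $\mathcal T_\theta$, and those of $G(\pm h\sigma)$ lie in $U_\theta$.

## 3. The four-kick method

Denote the quadrature error by

$$\Delta[u]=\sum_jb_ju(c_j)-\int_0^1u(\sigma)\,d\sigma .$$

Let $W_\theta$ be the span of the products of an element of $\mathcal T_\theta$ with an element of $U_\theta$.

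**Lemma 5.** For every $\theta\ge0$ there is a symmetric four-point rule, with positive weights and nodes in $[0,1]$, such that $\Delta=0$ on $W_\theta$.

*Proof.* For $\theta=0$ take the Gauss rule. Otherwise put $a=\theta/2$ and $\phi=\theta(\sigma-\frac12)$. The space $W_\theta$ is spanned by odd functions of $\phi$, which every symmetric rule integrates exactly, and by

$$1,\qquad\cos\phi,\qquad\cos^2\phi,\qquad\phi\sin\phi .$$

Write $\langle u\rangle=a^{-1}\int_0^au\,d\phi$, and set

$$\mu=\langle\cos\rangle=\frac{\sin a}a,\qquad \nu=\langle\cos^2\rangle-\mu^2>0,\qquad \kappa=\langle\phi\sin\phi\rangle=\mu-\cos a .$$

*Construction.* For an angle $\psi$ with $y=\cos\psi<\mu$, put

$$x=\mu+\frac{\nu}{\mu-y},\qquad w=\frac{\mu-y}{x-y}\in(0,1).$$

The measure $w\delta_x+(1-w)\delta_y$ has mean $\mu$ and variance $\nu$. Hence

$$wH(x)+(1-w)H(y)=\langle H(\cos)\rangle\quad\text{for all polynomials $H$ of degree at most 2.} \tag{11}$$

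We have $x\le1$ exactly when $y\le y_*$, where

$$y_*=\mu-\frac\nu{1-\mu}=\frac{\langle(1-\cos)\cos\rangle}{\langle1-\cos\rangle}.$$

This is a weighted mean of $\cos$, so $y_*>\cos\min(a,\pi)$. Therefore $\psi_-:=\arccos y_*$ lies in $(0,\min(a,\pi))$. Put $\psi_+=\min(a,2\pi-\psi_-)$. For $\psi\in[\psi_-,\psi_+]$ we have $y\le y_*$ and $0\le\arccos x<\psi\le a$.

Let $\gamma(x)=\sqrt{1-x^2}\arccos x$. Suppose that $\psi\in[\psi_-,\psi_+]$ solves

$$Q(\psi):=w\,\gamma(x)+(1-w)\,\psi\sin\psi=\kappa. \tag{12}$$

Then (11) and (12) show that the following rule is as required:

$$c_{1,4}=\frac12\mp\frac\psi\theta,\qquad c_{2,3}=\frac12\mp\frac{\arccos x}\theta,\qquad b_1=b_4=\frac{1-w}2,\qquad b_2=b_3=\frac w2 .$$

Since $Q$ is continuous, it remains to prove $Q(\psi_-)\ge\kappa\ge Q(\psi_+)$.

*Preliminary facts.* The elementary integral $\int_0^\infty(\cosh u+\cos\phi)^{-1}du=\phi/\sin\phi$, valid for $0<\phi<\pi$, gives for $-1<x\le1$

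$$\gamma(x)=\int_0^\infty\frac{1-x^2}{\cosh u+x}\,du,\qquad \gamma'''(x)=\int_0^\infty\frac{6\sinh^2u}{(\cosh u+x)^4}\,du>0 .$$

Also $|\kappa|\le\sqrt{1+a^{-2}}$. For $a>\pi$ we have $\rho:=\langle\sin^2\rangle\ge\frac12-\frac1{4a}>0.42$.

*Proof that $Q(\psi_-)\ge\kappa$.* Here $x=1$ and $y=y_*$.

Suppose $a\le2\pi$. Let $H$ be the quadratic that interpolates $\gamma$ at $1$ and doubly at $y_*$. By the Hermite remainder formula, $H\ge\gamma$ on $[-1,1]$. Since $\phi\sin\phi\le\gamma(\cos\phi)$ on $[0,2\pi]$, (11) gives $\kappa\le\langle H(\cos)\rangle=Q(\psi_-)$.

Suppose $a>2\pi$, so that $1-\mu>0.84$ and $\kappa<1.013$. By (11), $(1-w)(1-y_*)=1-\mu$ and $(1-w)(1-y_*^2)=\rho$. Thus $1+y_*=\rho/(1-\mu)$, and

$$Q(\psi_-)=\int_0^\infty\Bigl(\frac{\cosh u-1}\rho+\frac1{1-\mu}\Bigr)^{-1}du\ \ge\ 0.42\int_0^\infty\frac{du}{\cosh u-\frac12}=0.42\cdot\frac{4\pi}{3\sqrt3}>1.015>\kappa .$$

*Proof that $Q(\psi_+)\le\kappa$.* There are three cases.

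1. Suppose $a\le\pi$, so that $\psi_+=a$. The quadratic $H$ that interpolates $\gamma$ at $y=\cos a$ and doubly at $x$ satisfies $H\le\gamma$ on $[y,1]$. Hence $Q(a)=\langle H(\cos)\rangle\le\kappa$.

2. Suppose $a\ge2\pi-\psi_-$. Then $x=1$, $\pi<\psi_+<2\pi$ and $(1-w)\sin^2\psi_+=\rho$. Hence $Q(\psi_+)=-\rho\psi_+/|\sin\psi_+|<-0.42\pi<\kappa$.

3. Suppose $\pi<a<2\pi-\psi_-$. Then $\psi_+=a$, $\sin a<0$ and $y=\cos a<\mu<0$. We have $|\mu|\le\min(1,a-\pi)/a<\frac14$ and $\langle\cos^2\rangle=\frac12(1+\mu y)>\frac12$. Therefore $\nu>\frac7{16}$, and
$$x\ge\mu+\frac\nu{1+\mu}>\frac{\mu+1/2}{1+\mu}>\frac13 .$$
Since $(x-\mu)(\mu-y)=\nu$, we get $x-y\ge2\sqrt\nu>1.3>\arccos\frac13\ge\gamma(x)$. Consequently $Q(a)\le w\gamma(x)\le w(x-y)=\mu-y=\kappa$. ∎

**Proof of Theorem 1.** Consider one step from $z=(t,q,v)$, with $\bar B=B(t,q)$. Since $|\bar B-B_0|\le M$, the norms defined by $\bar B$ and by $B_0$ are uniformly equivalent. For this step we may thus assume $B_0=\bar B$ and $B_1(t,q)=0$, at the cost of doubling $M$.

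For $s=O(\tau)$, the position component of (8) is $O(\tau)$ and its velocity component is $O(1)$. So every point $y$ on the trajectories in (9) and (10), with $h=\tau$, satisfies

$$y-z=\bigl(0,\ O(\tau^2),\ O(\tau)\bigr)$$

in Euclidean lengths. The same holds for $A_sy-A_sz$. As $B_1=O(\tau)$ at $A_sz$, it follows that $g(A_sy)-g(A_sz)=O(\tau^2)$. By (6), $\|F(s,y)-F(s,z)\|\le C\tau^2$. Integrating (9) and (10) gives, in the norm $\|\cdot\|$,

$$A_{-\tau}S_\tau z-A_{-\tau}\Phi_\tau z=\tau\,\Delta[F(\tau\sigma,z)]+O(\tau^3). \tag{13}$$

Put $s=\tau\sigma$. First-order Taylor expansion at $(t,q)$ shows that the fields at $A_sz$ equal $\hat E(\sigma)+O(\tau^2)$ and $\hat B_1(\sigma)+O(\tau^2)$, where $\hat E$ and $\hat B_1$ have components in $U_\theta$. Rotations preserve cross products. Hence, for $g=g(A_sz)$,

$$\begin{aligned}
g&=\hat E+(e^{s\mathbf B}v)\times\hat B_1+O(\tau^2),\\
e^{-s\mathbf B}g&=e^{-s\mathbf B}\hat E+v\times(e^{-s\mathbf B}\hat B_1)+O(\tau^2),\\
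G(-s)g&=G(-s)E(t,q)+O(\tau^2).
\end{aligned}$$

All three leading terms have components in $W_\theta$. The remaining quantity entering the norm is $\mathbf BG(-s)g=e^{-s\mathbf B}g-g$, the difference of the first two lines.

The rule of Lemma 5 is exact on $W_\theta$ and satisfies $|\Delta[u]|\le2\sup|u|$. Thus $\|\Delta[F(\tau\sigma,z)]\|\le C\tau^2$. By (13) and (6) the local error is $O(\tau^3)$, and (7) finishes the proof. ∎

## 4. Proof of Theorem 2

Here $e^{\tau\mathbf B}=I$ and $\varepsilon=1/\omega=\tau/(2\pi)$. The filters and the coefficients do not depend on $\tau$.

**(a)** For $E=0$, the exact solution equals $(0,e_1)$ at all grid points. Method (2) gives $q_n=\frac12n\tau(\Psi_-+\Psi_+)e_1$. If $(\Psi_-+\Psi_+)e_1\ne0$, the error does not even tend to zero.

Otherwise take $E=Lq$. Then $(q_n,v_n)=(0,e_1)$ solves (2). It is the only solution for small $\tau$, because eliminating $v_{n+1}$ leaves a linear system with matrix $I+O(\tau^2)$.

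The exact solution is uniformly bounded on $[0,T]$. Integrating the equations for its first two velocity components gives

$$v_2=-\omega q_1-\int_0^tq_3,\qquad v_1-1=\omega q_2-\int_0^tq_1 .$$

Thus $q_1=O(\varepsilon)$ and $q_2=\varepsilon(\dot q_1-1)+O(\varepsilon^2)$. Since $\dot v_3=-q_2$,

$$v_3(t)=\varepsilon t+O(\varepsilon^2),\qquad q_3(t)=\tfrac12\varepsilon t^2+O(\varepsilon^2).$$

This proves (a).

**(b)** Suppose that the error is $o(\tau)$ along some sequence $\tau\to0$. Let $S$ and $\Phi$ be the numerical and exact one-step matrices on $(q,v)$. By (9) and (10), both are $I+O(\tau)$ in the Euclidean operator norm.

Choose $t_*\in(0,T]$, independent of $\tau$, such that $|S^k-I|\le\frac15$ and $|\Phi^k-I|\le\frac15$ for $k\tau\le t_*$. Let $n=\lfloor t_*/\tau\rfloor$. In the identity

$$S^n-\Phi^n=\sum_{k<n}S^{n-1-k}(S-\Phi)\Phi^k,$$

each summand differs from $S-\Phi$ by at most $\frac{11}{25}|S-\Phi|$. Therefore $|S^n-\Phi^n|\ge\frac n2|S-\Phi|$, and so $S-\Phi=o(\tau^2)$.

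The derivation of (13) applies to any fixed real coefficients. With $Jv=v\times e_3$, it shows that the velocity component of $(S-\Phi)(q,v)$ is

$$\tau\,\Delta\bigl[e^{-2\pi\sigma J}\bigr]Lq+\tau^2\,\Delta\Bigl[e^{-2\pi\sigma J}L\int_0^\sigma e^{2\pi uJ}du\Bigr]v+O(\tau^3).$$

As $L$ is invertible, both matrices $\Delta[\cdots]$ vanish.

Put $\zeta=e^{2\pi i\sigma}$ and $\xi=e_1+ie_2$, so that $J\xi=i\xi$. The first matrix gives $\Delta[1]=\Delta[\zeta]=0$. Multiply the second by $\xi^{\mathsf T}$ on the left and by $\xi$ or $e_3$ on the right. Since $\xi^{\mathsf T}L\xi=-1$ and $\xi^{\mathsf T}Le_3=-i$, we get $\Delta[\zeta(\zeta-1)]=\Delta[\sigma\zeta]=0$. With $\zeta_j=e^{2\pi ic_j}$, these conditions read

$$\sum b_j=1,\qquad\sum b_j\zeta_j=\sum b_j\zeta_j^2=0,\qquad\sum b_jc_j\zeta_j=\frac1{2\pi i}. \tag{14}$$

The $\zeta_j$ lie in a set of three distinct points $\eta_1,\eta_2,\eta_3$ of the unit circle. Let $D$ be the diagonal matrix of the total weights at these points, and let $Z=(\eta_l^k)_{0\le k\le2,\ 1\le l\le3}$. The first three conditions in (14) and their conjugates say that $ZDZ^*=I$. Hence $Z^*Z=D^{-1}$. The diagonal entries show that each total weight is $\frac13$. The off-diagonal entries show that the ratios $\eta_l/\eta_{l'}$ are cube roots of unity. In particular, $c_j-c_1\in\frac13\mathbb Z$ for all $j$.

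If $m\le3$, then $m=3$ and all $b_j=\frac13$. By (14),

$$\frac1{2\pi}=\Bigl|\sum b_j(c_j-c_1)\,\zeta_j/\zeta_1\Bigr|,$$

and the right side is algebraic.

If $m=4$, $c_1=0$ and $c_4=1$, then $b_2=b_3=\frac13$. Taking imaginary parts in (14) gives

$$-\frac1{2\pi}=\frac13\bigl(c_2\sin2\pi c_2+c_3\sin2\pi c_3\bigr),$$

which is again algebraic. Both cases contradict the transcendence of $\pi$. ∎

## 5. A composition lemma

The constants in the next lemma depend on the space $V$ only through its dimension. They are unaffected by how fast its elements oscillate.

**Lemma 6.** For integers $d,r\ge1$ there are $m\le3(2d)^r$ and $\Lambda\ge1$ with the following property. For every subspace $V\subset C[0,1]$ with $1\le\dim V\le d$, there are nodes $c_1,\dots,c_m\in[0,1]$ and real weights with $\sum|b_j|\le\Lambda$ such that the following holds.

Let $Y(\sigma,y)$ be a vector field on the unit ball about a point $y_0$ of a Euclidean space. Suppose that its components belong to $V$ as functions of $\sigma$, that it is $C^r$ in $y$, and that

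$$\|D_y^kY\|\le N\lambda^k\qquad(0\le k\le r).$$

If $|h|N\Lambda<1$, then the solution of $y'=hY(\sigma,y)$, $y(0)=y_0$, satisfies

$$\bigl\|y(1)-\exp(b_mhY(c_m,\cdot))\circ\dots\circ\exp(b_1hY(c_1,\cdot))(y_0)\bigr\|\le C(d,r,N)\,|h|^{r+1}\lambda^r .$$

*Proof.* We may assume $\dim V=d$, by taking the largest constants over smaller dimensions and padding with zero weights.

*Step 1: interpolation.* Take a basis $u_1,\dots,u_d$ of $V$. Choose Fekete points $x_1,\dots,x_d\in[0,1]$, that is, points maximising $|\det(u_k(x_i))|$. The maximum is positive. By Cramer's rule, the Lagrange functions $\ell_i\in V$ of these points satisfy $|\ell_i|\le1$. With $Y_i=Y(x_i,\cdot)$ we have

$$Y(\sigma,\cdot)=\sum_{i=1}^d\ell_i(\sigma)Y_i .$$

*Step 2: matching iterated integrals.* Work in the free associative algebra on letters $\mathsf e_1,\dots,\mathsf e_d$, modulo words of length greater than $r$. The *signature* of a piecewise continuous function $u:[0,l]\to\mathbb R^d$ is

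$$\Sigma(u)=1+\sum_\alpha\Sigma_\alpha(u)\,\mathsf e_{\alpha_1}\cdots\mathsf e_{\alpha_k},\qquad \Sigma_\alpha(u)=\int_{0<s_1<\dots<s_k<l}u_{\alpha_1}(s_1)\cdots u_{\alpha_k}(s_k)\,ds .$$

We use two classical facts.

* Concatenation of functions multiplies their signatures, and $\log\Sigma(u)$ is a Lie polynomial (Chen [5]).
* A homogeneous Lie polynomial $Z$ of degree $k$, with word coefficients $Z_\alpha$, equals $\frac1k\sum_\alpha Z_\alpha[\alpha]$, where $[\alpha]=[\cdots[\mathsf e_{\alpha_1},\mathsf e_{\alpha_2}],\dots,\mathsf e_{\alpha_k}]$ (Dynkin–Specht–Wever; see [13, Chapter 1]).

We claim that

$$\Sigma(\ell)=e^{b_1\mathsf e_{i_1}}\cdots e^{b_m\mathsf e_{i_m}}, \tag{15}$$

where each $b_j$ is a polynomial in the numbers $\Sigma_\alpha(\ell)$, and these polynomials and the indices $i_j$ depend only on $d$ and $r$.

As in the proof of the Chow–Rashevskii theorem, define iterated group commutators by

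$$C_i(x)=e^{x\mathsf e_i},\qquad C_{\alpha i}(x)=C_\alpha(x)\,e^{\mathsf e_i}\,C_\alpha(x)^{-1}e^{-\mathsf e_i}.$$

By induction on $k=|\alpha|$, the element $C_\alpha(x)$ is a product of $3\cdot2^{k-1}-2$ exponentials of multiples of letters, and it equals $1+x[\alpha]$ plus terms of degree greater than $k$.

Start with $P_0=1$. Suppose that $P_{k-1}$ is a product of such exponentials and that

$$P_{k-1}^{-1}\Sigma(\ell)=1+Z+(\text{terms of degree}>k),$$

with $Z$ homogeneous of degree $k$. The left side is a signature, and $Z$ is the degree-$k$ part of its logarithm. So $Z$ is a Lie polynomial. Put

$$P_k=P_{k-1}\prod_{|\alpha|=k}C_\alpha(Z_\alpha/k),$$

with the product in lexicographic order. Then $P_k^{-1}\Sigma(\ell)-1$ has only terms of degree greater than $k$. Hence $P_r=\Sigma(\ell)$. All operations used are polynomial, which proves the claim.

The number of factors is at most $\frac32\sum_{k=1}^r(2d)^k\le3(2d)^r$. Since $|\Sigma_\alpha(\ell)|\le1$, the sum $\sum|b_j|$ is bounded in terms of $d$ and $r$. Set $c_j=x_{i_j}$.

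*Step 3: comparison.* The two points being compared are endpoints of solutions of $y'=h\sum_iu_i(s)Y_i(y)$. For the first, $u=\ell$ on $[0,1]$. For the second, $u$ equals $b_j$ times the $i_j$-th unit vector on $[j-1,j)$, for $j=1,\dots,m$. Both trajectories stay in the unit ball because $|h|N\Lambda<1$. By (15), the two functions $u$ have the same signature.

Let $\mathcal L_i$ denote differentiation along $Y_i$. Applying the fundamental theorem of calculus $r+1$ times expresses each endpoint as

$$y_0+\sum_{k=1}^rh^k\sum_{|\alpha|=k}\Sigma_\alpha(u)\,(\mathcal L_{\alpha_1}\cdots\mathcal L_{\alpha_k}\mathrm{id})(y_0)$$

plus the remainder

$$h^{r+1}\sum_{|\alpha|=r+1}\int_{s_1<\dots<s_{r+1}}\prod_{i=1}^{r+1}u_{\alpha_i}(s_i)\,(\mathcal L_{\alpha_1}\cdots\mathcal L_{\alpha_{r+1}}\mathrm{id})(y(s_1))\,ds .$$

The finite sums agree for the two endpoints. By the product rule, $\mathcal L_{\alpha_1}\cdots\mathcal L_{\alpha_{r+1}}\mathrm{id}$ is a sum of $r!$ terms. Each term has $r+1$ factors $Y_i$, carrying $r$ derivatives in total, and so has norm at most $N^{r+1}\lambda^r$. Finally, $\int\sum_i|u_i|\le\max(d,\Lambda)$ in both cases. This bounds both remainders as claimed. ∎

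## 6. Proof of Theorem 3

**The method.** Let $V$ be the span of all products of $p+1$ elements of $U_{\theta/2}$. It lies in the span of the functions $\sigma^j\cos(k\theta\sigma/2)$ and $\sigma^j\sin(k\theta\sigma/2)$ with $j,k\ge0$ and $j+k\le p+1$. Hence $\dim V\le(p+2)^2$.

Apply Lemma 6 with $d=(p+2)^2$ and $r=2p$. (The choice $r=p$ would suffice for (4).) Let $\tilde S_h$ be the composition (3) with the resulting coefficients, and define

$$S_\tau=(\tilde S_{-\tau/2})^{-1}\circ\tilde S_{\tau/2}. \tag{16}$$

This is again of the form (3). Its nodes are the $c_j/2$, followed by the $1-c_j/2$ in reverse order, with weights $b_j/2$. It is therefore explicit and symmetric. Its number of kicks and its total absolute weight are bounded in terms of $p$.

**Local error of a half step.** Let $h=\pm\tau/2$, and let $z=(t,q,v)$ have bounded speed. Let $\hat E$ and $\hat B_1$ be the Taylor polynomials of degree $p-1$ of the fields at $(t,q)$. Let $\hat F$ be the field (8) formed with these polynomials.

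The norm $\|\cdot\|$ dominates the Euclidean norm, and $f$ has only a velocity component. So (6) gives the following uniform bounds for $\|y-z\|\le1$ and $|s|\le|h|$: the field $F$ is bounded and Lipschitz, and $\hat F$ is bounded together with all its $y$-derivatives.

For small $\tau_0$, the trajectories in (9) and (10), for either field, thus stay within $C|h|$ of $z$. At such points $y$, the $(t,q)$-component of $A_sy$ is within $C|h|$ of the expansion point. Hence

$$\|F(s,y)-\hat F(s,y)\|\le C|h|^p. \tag{17}$$

By Gronwall's lemma, replacing $F$ by $\hat F$ changes the endpoints of (9) and (10) by $O(|h|^{p+1})$.

For fixed $y$, every component of $A_{h\sigma}y$ belongs to $U_{\theta/2}$. The force $\hat E+v\times\hat B_1$ is a polynomial of degree at most $p$ in these components, and (8) contributes one more factor from $U_{\theta/2}$. So $Y(\sigma,y)=\hat F(h\sigma,y)$ has components in $V$. Lemma 6 with $\lambda=1$, together with (6), gives

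$$\|\tilde S_hz-\Phi_hz\|\le C|h|^{p+1}. \tag{18}$$

**Symmetrisation.** Put $z'=(\tilde S_{-h})^{-1}z$, which has bounded speed. Applying (18) at $z'$ with step $-h$ gives $z=\Phi_{-h}z'+O(|h|^{p+1})$. Since $\Phi_h$ is uniformly Lipschitz, $z'=\Phi_hz+O(|h|^{p+1})$. So both factors in (16) have local error $O(\tau^{p+1})$, and hence so does $S_\tau$. Now (7) proves (4).

**The planar case.** Put $\varepsilon=1/\omega$. After a translation we may work in the invariant subspace $q_3=v_3=0$. There the position part of any increment $\delta z$ has length at most $\varepsilon\|\delta z\|$, and $|G(s)|\le2\varepsilon$.

The vector $\mathbf Bq-v$ is invariant under drifts and changes by $O(|s|)$ under $K_s$. Therefore all numerical positions, including intermediate ones, lie within $C\varepsilon$ of $q_0$.

Let $z$ be such a state and let $\|y-z\|\le1$. The position of $A_sy$ is then within $C\varepsilon$ of both $q$ and $q_0$. Since the fields are static, (17) also holds with $C\varepsilon^p$ on the right. Since $B_1(q_0)=0$, we have $\hat B_1=O(\varepsilon)$ at $A_sy$.

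Now differentiate $\hat F$ $k$ times in $y$. Each derivative falling on $\hat E$ or $\hat B_1$ contributes a factor $O(\varepsilon)$, and at most one derivative falls on the velocity in $v\times\hat B_1$. Thus

$$\|D_y^k\hat F\|\le C\varepsilon^{\max(1,k-1)}\le C\varepsilon^{k/2}\qquad(k\ge1).$$

Lemma 6 therefore applies with $\lambda=\sqrt\varepsilon$ and $r=2p$. It follows that (18) also holds with $C|h|\varepsilon^p$ on the right. Symmetrisation and (7) give the global bound $C\varepsilon^p$. Together with (4), this proves (5). ∎

## 7. Strongly inhomogeneous fields

Now let $B=\omega\mathcal B(t,q)$ with $\beta:=|\mathcal B|\ge1/M$. Assume that $\mathcal B$ and $E$ are $C^{p+1}$, with derivatives of orders $0,\dots,p+1$ bounded by $M$, and that $|v_0|\le M$. Put $\mathbf n=\mathcal B/\beta$.

Following [2], introduce a new time $s$ by $ds=\beta\,dt$. Equation (1) becomes

$$\frac{dz}{ds}=(0,0,\omega\,v\times\mathbf n)+f(z),\qquad f=\beta^{-1}(1,v,E). \tag{19}$$

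In this section $A_s$ is the flow of the first term. Explicitly, $A_s(t,q,v)=(t,q,Rv)$ with

$$Rv=(\mathbf n\cdot v)\mathbf n+\cos(\omega s)\bigl(v-(\mathbf n\cdot v)\mathbf n\bigr)+\sin(\omega s)\,v\times\mathbf n .$$

Let $K_s$ be one step of a fixed explicit Runge–Kutta method of order $p$ for the nonstiff field $f$.

**Theorem 4.** There are coefficients depending only on $p$ and $\theta$, with $m\le6\cdot14^p$ and $\sum|b_j|\le\Lambda(p)$, such that the method (3) and the solution $z(s)$ of (19) satisfy

$$|z_n-z(n\tau)|\le C\tau^p .$$

In particular, the position, the parallel velocity $\mathbf n\cdot v$ and the speed of $z_n$ differ by $O(\tau^p)$ from those of the solution of (1) at the computed physical time $t_n$.

If $\beta\equiv1$, then $t_n=n\tau$, so the bound covers the full velocity in physical time. In this case $K_s$ can be chosen so that the method is explicit, symmetric and volume preserving.

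*Proof.* The field $F(s,y)=DA_s(y)^{-1}f(A_sy)$ is now

$$F=\beta^{-1}\Bigl(1,\ Rv,\ R^{\mathsf T}\bigl[E-\bigl(\partial_tR+((Rv)\cdot\nabla_q)R\bigr)v\bigr]\Bigr).$$

It is a trigonometric polynomial of degree at most three in $\omega s$. On sets of bounded speed, its $y$-derivatives up to order $p$ are bounded and $A_s$ is Lipschitz, uniformly in $s$ and $\omega$.

Speeds remain bounded, because $A_s$ preserves them and the velocity component of $f$ is bounded. The exact flow of (19) is $A_s$ composed with the solution map of $y'=F(s,y)$. It is therefore uniformly Lipschitz, and (7) holds in the Euclidean norm.

First let $K_s$ be the exact flow of $f$, so that (9) and (10) hold. Apply Lemma 6 with $d=7$, $r=p$ and $\lambda=1$ to the trigonometric polynomials of degree at most three in $\theta\sigma/2$. This gives (18) in the Euclidean norm. Symmetrising as in (16) gives a method with at most $6\cdot14^p$ factors $K$ and local error $O(\tau^{p+1})$.

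Now replace each exact factor $K$ by an approximation of order $p$. This changes the result by $O(\tau^{p+1})$, since the number of factors is fixed, the weights are bounded, and the exact factors are uniformly Lipschitz. Then (7) proves the error bound.

Along solutions of (1), the quantities $q$, $\mathbf n\cdot v$ and $|v|$ are Lipschitz in $t$, uniformly in $\omega$. The time $t_n$ differs by $O(\tau^p)$ from the time component of $z(n\tau)$. This gives the second assertion.

Finally let $\beta\equiv1$. The space used in Lemma 6 contains the constants, so $\sum_i\ell_i=1$. The degree-one part of (15) then gives $\sum b_j=1$, and hence $t_n=n\tau$. Take for $K_s$ Yoshida's symmetric composition [15], of even order at least $p$, of the explicit flows of $(1,v,0)$ and $(0,0,E)$. Every factor of the method is then explicit and preserves volume in $(q,v)$, and the composition is symmetric. ∎

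For constant field intensity, Theorem 4 gives a volume-preserving method with uniform error $O(N^{-p})$ at a cost of $N$ field evaluations. The volume-preserving method of [2] has error $O(N^{-1})$ at that cost.
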